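\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{cor}[thm]{COROLLARY}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{exam}[thm]{EXAMPLE}
\numberwithin{equation}{section}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\mat}{{\bf M}}
\newcommand{\lanbox}{\hfill$\blacksquare$\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}

\title{THE BEST CONSTANT IN BRASCAMP-LIEB INEQUALITIES\\ FOR WEYL ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every non-commutative Brascamp-Lieb inequality built from subgroups of a finite Weyl
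system, we find the best constant that is valid on all tensor powers. It is attained by
stabilizer states on eight copies, although it need not be attained on one.
\end{abstract}

\medskip
\leftline{\footnotesize{\qquad Mathematics subject classification numbers: 47A63, 26D15, 81P17, 81P47}}
\leftline{\footnotesize{\qquad Key Words: inequalities, entropy, Weyl operators, stabilizer states}}

\section{Introduction}\label{intro}

\subsection{Extremizers for ordinary integration}

A Brascamp-Lieb inequality (B-L inequality) is an estimate of the form
\begin{equation}\label{classical}
\int_\Omega \prod_{j=1}^N f_j\circ\phi_j\,{\rm d}\mu\le C\prod_{j=1}^N\Vert f_j\Vert_{p_j}\ .
\end{equation}
When the $\phi_j$ are linear maps between Euclidean spaces, the best $C$ can be found by testing
only Gaussians \cite{BL,L90}. When they are homomorphisms of finite abelian groups, it can be
found by testing only indicator functions of subgroups \cite{Ch}; see also \cite{BJ}.
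In both cases an optimization over all functions is reduced to a problem in linear algebra.
Moreover, the best constant for the $m$-fold Cartesian power of (\ref{classical}) is $C^m$.
Much of the usefulness of these inequalities in high dimension comes from this last fact.

\subsection{Non-commutative integration and tensor powers}

Carlen and Lieb \cite{CL} introduced an operator version of (\ref{classical}) in which the product
is replaced by the exponential of a sum. We shall need it only in finite dimensions, but on all
tensor powers at once.

\begin{defi}\label{defC}
Let $\A$ be a finite dimensional $C^*$ algebra with a faithful tracial state $\tau$. Let
$\A_1,\dots,\A_N$ be unital $*$-subalgebras, and let $0<p_j<\infty$. We write $\tau$ also for the
product trace on $\A^{\otimes m}$. The {\em $m$-copy B-L constant} $C_m$ is the least number
such that
\begin{equation}\label{ncbl}
\tau\left(\exp\left[\sum_{j=1}^N H_j\right]\right)\le
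C_m\prod_{j=1}^N\left(\tau\, e^{p_jH_j}\right)^{1/p_j}
\end{equation}
for all self-adjoint $H_j\in\A_j^{\otimes m}$.
\end{defi}

Two families of inequalities of this type were proved in \cite{CL}, one for the factors of a tensor
product and one for Clifford algebras. In both, the exponents are such that the constant is $1$.
Berta, Sutter and Walter \cite{BSW} extended the framework to general channels and treated
geometric data for bosons. De Palma and Trevisan \cite{DT} then showed that for linear data on
bosonic systems the best constant is the classical one.

In finite dimensions there is an obstacle with no commutative counterpart. Testing on product
operators gives $C_{m+k}\ge C_mC_k$, and entanglement can make this inequality strict. The
question of when equality holds was raised in \cite{BSW}. It was observed there that, for general
channels, it contains the additivity problem for the minimum output entropy, which has a negative
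answer \cite{Ha}. Thus the constant that governs (\ref{ncbl}) in high dimension,
$$\lim_{m\to\infty}C_m^{1/m}=\sup_m C_m^{1/m}\ ,$$
is a limit of non-convex problems of exponentially growing size. We shall evaluate it for all
exponents and all subalgebras in the setting that is the finite analog of linear maps. Strict
inequality does occur in this setting.

\subsection{The best constant for Weyl algebras}

Let $V$ be a finite abelian group. A {\em Weyl algebra over $V$} is a $C^*$ algebra $\A$ with a
linear basis of unitaries $W(v)$, $v\in V$, such that $W(0)=I$ and $W(u)W(v)$ is a scalar multiple of
$W(u+v)$. Its trace is given by $\tau(W(v))=\delta_{v,0}$, and makes this basis orthonormal. The
commutation relations
$$W(u)W(v)=\omega(u,v)\,W(v)W(u)$$
define a bicharacter $\omega$ on $V$ with $\omega(v,v)=1$. For a subgroup $U$, let $\A(U)$ be the span
of the $W(u)$ with $u\in U$, and let
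$$U^\perp=\{v\in V\ :\ \omega(u,v)=1\ \text{for all}\ u\in U\}\ .$$
We write $U_1\perp U_2$ if $U_1\subset U_2^\perp$. This says that $\A(U_1)$ commutes with $\A(U_2)$.
The algebra $\A^{\otimes m}$ is a Weyl algebra over $V^m$, and $\A(U)^{\otimes m}$ is the subalgebra
belonging to $U^m$.

\begin{exam}
If $\omega=1$, then $\A$ is the algebra of functions on the dual group of $V$, and the $\A(U)$ are the
algebras of functions on its quotients. If $V=\Z_2^n$ and $W(\alpha)=Q_1^{\alpha_1}\cdots Q_n^{\alpha_n}$
with anticommuting self-adjoint unitaries $Q_i$, then $\A$ is the Clifford algebra. If $V=G\times\widehat G$
and the $W(v)$ are the translations and modulations on $\ell^2(G)$, then $\A$ is a full matrix algebra.
In this last case the $\A(U)$ include the factors of a tensor product, their images under all Clifford
unitaries, and the algebras generated by any set of Pauli measurements.
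\end{exam}

Fix subgroups $V_1,\dots,V_N$ of $V$, and take $\A_j=\A(V_j)$. For any subgroup $U$, define
\begin{equation}\label{defK}
K(U)=\frac1{|U|}\prod_{j=1}^N|U\cap V_j|^{1/p_j}\ .
\end{equation}
When $\omega=1$, the theorem of Christ \cite{Ch} says that $C_1=\max_UK(U)$. Our main result is that in
general one must use {\em two} subgroups, which commute with each other but need not be commutative.

\begin{thm}\label{main}
Let $\A$ be a Weyl algebra over $V$, let $V_1,\dots,V_N$ be subgroups, and let $0<p_j<\infty$. Define
\begin{equation}\label{formula}
C=\max_{U_1\perp U_2}\sqrt{K(U_1)K(U_2)}\ .
\end{equation}
Then for all $m$ and all self-adjoint $H_j\in\A(V_j)^{\otimes m}$,
\begin{equation}\label{mainineq}
\boxed{\ \tau\left(\exp\left[\sum_{j=1}^N H_j\right]\right)\le
C^m\prod_{j=1}^N\left(\tau\, e^{p_jH_j}\right)^{1/p_j}\ }
\end{equation}
The constant $C^m$ is best possible whenever $m$ is a multiple of $8$, and for every even $m$ if
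$2V=0$. In particular, $\lim_{m\to\infty}C_m^{1/m}=C$.
\end{thm}

Let $K_*=\max_UK(U)$. Taking $U_1=0$ in (\ref{formula}) shows that $\sqrt{K_*}\le C\le K_*$. Hence
(\ref{ncbl}) holds with constant $1$ on all tensor powers if and only if $K(U)\le1$ for every $U$.
The commutation relations therefore have no effect on the exponents for which the constant is $1$,
though they do affect the constant for other exponents.

\begin{exam}\label{qubit}
Let $\A=\mat_2$ and $V=\Z_2^2$. Let $\A(V_1),\A(V_2),\A(V_3)$ be generated by the three Pauli matrices,
and let $p_j=1$. Then $K(V)=2$, and $K(U)=1$ for every other $U$, so that $C=\sqrt2$. We shall check in
Section~\ref{dual} that $C_1=1$. A Bell state violates the single copy bound, as was noticed by G\"uhne;
see \cite[Remark 4]{Sch}. Theorem~\ref{main} says that no state of any number of qubits does better,
per copy, than a Bell state.
\end{exam}

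\subsection{Data for which one copy suffices}

\begin{defi}
The data {\em split} if $V=X\oplus Z$ with $X\perp X$, $Z\perp Z$, and
$V_j=(V_j\cap X)\oplus(V_j\cap Z)$ for each $j$.
\end{defi}

This is the situation in which positions and momenta are not mixed, as in the codes of Calderbank,
Shor and Steane \cite{CS,St}. It includes all commutative data, and all tensor factors
obtained from the given ones by automorphisms of $G$. For such data we obtain the best constant on
each tensor power.

\begin{thm}\label{split}
If the data split, then $C_m=C^m$ for every $m\ge1$, and
\begin{equation}\label{splitformula}
\boxed{\ C=\max\left\{K(X_0)K(Z_0)\ :\ X_0\subset X,\ Z_0\subset Z,\ X_0\perp Z_0\right\}\ }
\end{equation}
\end{thm}

For data that do not split we do not determine $C_1$. Example~\ref{qubit} shows that it can be smaller
than $C$.

Both theorems are proved in an equivalent entropy form, which is stated in Section~\ref{dual}.
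Section~\ref{stab} constructs the extremizers. Section~\ref{lattice} associates to each state two
supermodular functions on the subgroups of $V$, one describing the state and one its purification. The
uncertainty principle couples these functions. The main step is in Section~\ref{round}, where we show
that a coupled pair of this kind is never better than a pair coming from subgroups.
Section~\ref{proofs} completes the proofs. Section~\ref{appl} applies them to subadditivity, to
uncertainty relations, and to the capacity of compound channels.

\section{Subadditivity of entropy for Weyl algebras}\label{dual}

A {\em density} is an element $\rho\ge0$ with $\tau(\rho)=1$. We write
$$D(\rho)=\tau(\rho\ln\rho)\qquad{\rm and}\qquad D(\rho\Vert\sigma)=\tau\big(\rho(\ln\rho-\ln\sigma)\big)\ .$$
Let $E_U$ be the trace preserving conditional expectation onto $\A(U)$. It fixes $W(v)$ if $v\in U$, and
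annihilates it otherwise. Consequently,
\begin{equation}\label{square}
E_UE_{U'}=E_{U\cap U'}\ .
\end{equation}
For $\rho\in\A^{\otimes m}$, the {\em marginal} on $U$ is $\rho_U=E_U^{\otimes m}(\rho)$. The next lemma
is the duality of \cite{CC,CL}. We include the proof since we allow $p_j<1$.

\begin{lm}\label{duality}
The constant in (\ref{ncbl}) is given by
$$\ln C_m=\max_\rho\left\{\sum_{j=1}^N\frac1{p_j}D(\rho_{V_j})-D(\rho)\right\}\ ,$$
where $\rho$ ranges over the densities in $\A^{\otimes m}$.
\end{lm}

\pf The Gibbs variational principle says that $\ln\tau(e^H)=\max_\rho\{\tau(\rho H)-D(\rho)\}$, and
that $D(\sigma)=\sup_H\{\tau(\sigma H)-\ln\tau(e^H)\}$. By the first formula,
$$\ln C_m=\sup_{H_1,\dots,H_N}\ \max_\rho\left\{\sum_{j=1}^N\frac1{p_j}
\Big[\tau(\rho_{V_j}\,p_jH_j)-\ln\tau\big(e^{p_jH_j}\big)\Big]-D(\rho)\right\}\ .$$
Now exchange the two suprema, and use the second formula in each $\A(V_j)^{\otimes m}$. \lanbox

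In Example~\ref{qubit}, a density has the form $\rho=I+a\cdot\sigma$, where $\sigma$ is the vector of Pauli
matrices and $|a|\le1$. Then $D(\rho)=\sum_{k\ge1}|a|^{2k}/(2k(2k-1))$, and $D(\rho_{V_j})$ is the same
series with $a_j$ in place of $|a|$. Since $\sum_ja_j^{2k}\le|a|^{2k}$, we get $C_1=1$.

It is useful to give $D(\rho)$ a weight of its own. For $c_0,c_1,\dots,c_N\ge0$, define
\begin{equation}\label{kappa}
\kappa(U)=\sum_{j=1}^Nc_j\ln|U\cap V_j|-c_0\ln|U|\ ,\qquad
\kappa_*=\frac12\max_{U_1\perp U_2}\big[\kappa(U_1)+\kappa(U_2)\big]\ .
\end{equation}

\begin{thm}\label{entropy}
For every $m$ and every density $\rho$ in $\A^{\otimes m}$,
\begin{equation}\label{entineq}
\boxed{\ \sum_{j=1}^Nc_jD(\rho_{V_j})-c_0D(\rho)\le m\,\kappa_*\ }
\end{equation}
Equality holds for some stabilizer density if $m$ is a multiple of $8$, or if $2V=0$ and $m$ is even.
If the data split, it holds for some stabilizer density for every $m$, and $\kappa_*$ is the maximum of
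$\kappa(X_0)+\kappa(Z_0)$ over subgroups $X_0\subset X$, $Z_0\subset Z$ with $X_0\perp Z_0$.
\end{thm}

\noindent{\bf Proof of Theorems~\ref{main} and \ref{split}:} Take $c_0=1$ and $c_j=1/p_j$, so that
$\kappa=\ln K$, and combine Theorem~\ref{entropy} with Lemma~\ref{duality}. For the limit, note that
$C_k\ge1$ for all $k$, so that $C^{8\lfloor m/8\rfloor}\le C_m\le C^m$. \lanbox

The method also treats entropies conditioned on a second system. Let $\B$ be a matrix algebra with its
normalized trace. For a density $\rho$ in $\A\otimes\B$, let $\rho_U=(E_U\otimes{\rm id})(\rho)$ and
\begin{equation}\label{defh}
h_\rho(U)=D(\rho_U)-D(\rho_0)\ .
\end{equation}
Here $\rho_0$ is the marginal on $\B$. The following finite analog of the theorem of \cite{DT} is easier
than Theorem~\ref{entropy}, and its constant does not involve $\omega$.

\begin{thm}\label{memory}
For every matrix algebra $\B$ and every density $\rho$ in $\A\otimes\B$,
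$$\sum_{j=1}^Nc_jh_\rho(V_j)-c_0h_\rho(V)\le\max_U\kappa(U)\ ,$$
and equality holds for a suitable choice of $\B$ and $\rho$.
\end{thm}

In Example~\ref{qubit}, the best constants per copy are thus $1$ for one copy, $\sqrt2$ for many copies,
and $2$ in the presence of a second system.

\section{Stabilizer densities and the sharpness of the constant}\label{stab}

From here on we write
$$\ell(U)=\ln|U|\qquad{\rm and}\qquad \ell_U(A)=\ell(U\cap A)\ .$$
We shall often use the identity $\ell(A+B)+\ell(A\cap B)=\ell(A)+\ell(B)$.

Suppose that $L\perp L$. Then $\A(L)$ is commutative. Choose a multiplicative linear functional
$\chi\ne0$ on it, and put $W'(v)=W(v)/\chi(W(v))$ for $v\in L$. Applying $\chi$ shows that
$W'(u)W'(v)=W'(u+v)$. The associated {\em stabilizer density} \cite{Go} is
$$\rho^L=\sum_{v\in L}W'(v)\ .$$
It is $|L|$ times a projection. Its marginal on $A$ is the same sum taken over $L\cap A$, and so
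\begin{equation}\label{stabent}
D\big((\rho^L)_A\big)=\ell(L\cap A)\ .
\end{equation}
Tensor products of stabilizer densities are stabilizer densities.

On a single copy, (\ref{stabent}) realizes only the pairs $U_1=U_2=L$. To realize the others, we use a
second group of copies to cancel the commutators of the first. The idea of entangling a system with its
complex conjugate is familiar from work on uncertainty relations and on additivity \cite{BW,Ha}.

\begin{lm}\label{eight}
Let $U_1\perp U_2$. There is a stabilizer density $\rho$ in $\A^{\otimes8}$ such that for every
subgroup $A$ of $V$,
\begin{equation}\label{eightineq}
\frac18D(\rho_A)\ge\frac12\big[\ell(U_1\cap A)+\ell(U_2\cap A)\big]\ ,
\end{equation}
with equality for $A=V$. If $2V=0$, then $8$ may be replaced by $2$.
\end{lm}

\pf Replace $(U_1,U_2)$ by $(U_1\cap U_2,U_1+U_2)$. The new subgroups again commute. The right side of
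(\ref{eightineq}) does not decrease, and for $A=V$ it does not change. We may therefore suppose that
$U_1\subset U_2$.

Let $e$ be the exponent of $V$. By Lagrange's theorem, $e-1=a^2+b^2+c^2+d^2$ for some integers $a,b,c,d$.
The integer matrix
$$J=\begin{pmatrix}a&-b&-c&-d\\ b&a&-d&c\\ c&d&a&-b\\ d&-c&b&a\end{pmatrix}$$
satisfies $J^TJ=-I$ modulo $e$. It therefore acts as an automorphism of $A^4$ for every subgroup $A$, and
$\omega(Jy,Jy')=\omega(y,y')^{-1}$ for $y,y'\in V^4$. Define
$$L=\{(x+y,Jy)\ :\ x\in U_1^4,\ y\in U_2^4\}\subset V^8\ .$$
The commutator of two elements of $L$ is
$$\omega(x+y,x'+y')\,\omega(y,y')^{-1}=\omega(x,x')\,\omega(x,y')\,\omega(y,x')=1\ ,$$
and hence $L\perp L$. The element $(x+y,Jy)$ lies in $A^8$ exactly when both $x$ and $y$ lie in $A^4$. Thus
$|L\cap A^8|=|U_1\cap A|^4|U_2\cap A|^4$, and (\ref{stabent}) gives the result. If $2V=0$, use the
$1\times1$ matrix $J=1$ instead. \lanbox

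We next consider data that are compatible with a direct sum.

\begin{lm}\label{sum}
Suppose that $V=X\oplus Z$, and that $V_j=(V_j\cap X)\oplus(V_j\cap Z)$ for each $j$.

\noindent{\rm(i)} If $X\perp X$ and $Z\perp Z$, then $\kappa_*$ is the maximum of $\kappa(X_0)+\kappa(Z_0)$ over
$X_0\subset X$, $Z_0\subset Z$ with $X_0\perp Z_0$. It is attained in (\ref{entineq}) by a stabilizer density
with $m=1$.

\noindent{\rm(ii)} If $X\perp Z$, then $\kappa_*$ is the sum of the corresponding constants for the data
$(X;V_j\cap X)$ and $(Z;V_j\cap Z)$.
\end{lm}

\pf Let $\pi_X$ and $\pi_Z$ be the two projections. For any subgroup $U$, the map $\pi_Z$ sends $U\cap V_j$ into
$\pi_Z(U)\cap V_j$, with kernel $U\cap X\cap V_j$. Also, $|U|=|U\cap X|\,|\pi_Z(U)|$. Therefore
\begin{equation}\label{graded}
\kappa(U)\le\kappa(U\cap X)+\kappa(\pi_Z(U))\ ,
\end{equation}
with equality if $U$ is the sum of a subgroup of $X$ and a subgroup of $Z$. The same holds with $X$ and $Z$
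exchanged. Now let $U_1\perp U_2$.

In case (i), $U_1\cap X\perp\pi_Z(U_2)$ and $U_2\cap X\perp\pi_Z(U_1)$. Adding (\ref{graded}) for $U_1$ and $U_2$
shows that $\kappa_*$ is at most the stated maximum. Conversely, if $X_0\perp Z_0$, then $L=X_0\oplus Z_0$
satisfies $L\perp L$. Thus $\kappa_*\ge\kappa(L)=\kappa(X_0)+\kappa(Z_0)$, and by (\ref{stabent}) the density
$\rho^L$ gives this value.

In case (ii), $U_1\cap X\perp\pi_X(U_2)$ and $\pi_Z(U_1)\perp U_2\cap Z$. Use (\ref{graded}) for $U_1$, and its
exchanged form for $U_2$, to get one inequality. For the other, take the direct sum of an optimal pair in $X$
and an optimal pair in $Z$. \lanbox

By (ii), the constant $C$ of Theorem~\ref{main} is multiplicative under tensor products of different data
with the same exponents, even though $C_1$ is not.

\section{Entropy as a function on the lattice of subgroups}\label{lattice}

\subsection{Reduction to a full matrix algebra}\label{reduce}

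In proving the inequalities in Theorems~\ref{entropy} and \ref{memory}, we may suppose that $V^\perp=0$. To see
this, let $\A$ act on the Hilbert space $L^2(\A,\tau)$ by left multiplication. For a character $\xi$ of $V$, let
$M_\xi$ be the unitary that multiplies the basis vector $W(v)$ by $\xi(v)$. The $|V|^2$ operators $W(v)M_\xi$ are
orthonormal for the normalized trace. They therefore exhibit the algebra of all operators on $L^2(\A,\tau)$ as a
Weyl algebra over $\widetilde V=V\times\widehat V$, which contains $\A$ with its trace. Its center is trivial, so
that $\widetilde V^\perp=0$.

A density in $\A^{\otimes m}$ or in $\A\otimes\B$ is also a density for the larger algebra, with the same entropy
and the same marginals on the $V_j$. Moreover, $\kappa_*$ and $\max_U\kappa(U)$ are unchanged. Indeed, replacing
a subgroup $U$ of $\widetilde V$ by $U\cap V$ preserves commutation and does not decrease $\kappa(U)$.

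So assume, for the rest of this section, that $\A=\mat_d$ and $V^\perp=0$. Then $|V|=d^2$, and $\omega$ identifies
$V$ with its dual. Thus $|U|\,|U^\perp|=|V|$ and $U^{\perp\perp}=U$, and $\perp$ exchanges sums with intersections.
Evaluation on the basis $W(u)$ shows that
\begin{equation}\label{twirl}
E_U(Y)=\frac1{|U^\perp|}\sum_{v\in U^\perp}W(v)\,Y\,W(v)^*\ .
\end{equation}

\subsection{Supermodularity and the uncertainty principle}

A function $h$ on the subgroups of $V$ is {\em supermodular} if
$$h(A)+h(B)\le h(A+B)+h(A\cap B)\qquad\text{for all}\ A,B\ .$$
The one deep fact that we use is the monotonicity of the relative entropy under trace preserving conditional
expectations \cite{Li}, which is equivalent to strong subadditivity \cite{LR}. The two lemmas below are standard
in substance. Supermodularity is strong subadditivity for commuting squares \cite{Pe}. The passage from an
algebra to its commutant is the mechanism behind uncertainty relations with quantum memory \cite{BCCRR,GJL}.

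\begin{lm}\label{props}
Let $\rho$ be a density in $\A\otimes\B$, and let $\rho'$ be its marginal on $\A$. Then $h_\rho$ is supermodular, and
for $A\subset B$,
\begin{equation}\label{increments}
0\le h_{\rho'}(B)-h_{\rho'}(A)\le h_\rho(B)-h_\rho(A)\le\ell(B)-\ell(A)\ .
\end{equation}
\end{lm}

\pf By continuity we may take $\rho$ to be strictly positive. For $A\subset B$, we have
$\ln\rho_A\in\A(A)\otimes\B$, and so
$$h_\rho(B)-h_\rho(A)=D(\rho_B\Vert\rho_A)\ .$$
The first inequality in (\ref{increments}) is the positivity of the relative entropy. The second is its
monotonicity under the partial trace over $\B$. By (\ref{twirl}), $\rho_A$ is the average of
$|A^\perp/B^\perp|=|B/A|$ unitary conjugates of $\rho_B$, one of which is $\rho_B$ itself. Hence
$\rho_B\le|B/A|\,\rho_A$, and the third inequality follows because the logarithm is operator monotone.

For arbitrary $A$ and $B$, apply $E_A\otimes{\rm id}$ and use (\ref{square}) to obtain
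$$D(\rho_{A+B}\Vert\rho_B)\ge D(\rho_A\Vert\rho_{A\cap B})\ .$$
This is supermodularity. \lanbox

\begin{lm}\label{pure}
Let $\rho$ be a density in $\A=\mat_d$. Let $\psi\in\C^d\otimes\C^d$ be a unit vector such that the density
$\widehat\rho=d^2|\psi\rangle\langle\psi|$ has marginal $\rho$ on the first factor. Put $f=h_\rho$ and
$g=h_{\widehat\rho}$. Then for every subgroup $A$,
\begin{equation}\label{fg}
f(A)=g(A^\perp)-g(V)+\ell(A)\ .
\end{equation}
\end{lm}

\pf Put $\psi_v=(W(v)\otimes I)\psi$. By (\ref{twirl}), the density matrix $\sigma=d^{-2}\widehat\rho_{A^\perp}$ equals
$|A|^{-1}\sum_{v\in A}|\psi_v\rangle\langle\psi_v|$. Its non-zero eigenvalues are those of the Gram matrix
$$\frac1{|A|}\langle\psi_u,\psi_v\rangle=\frac1{|A|}\tau\big(W(u)^*W(v)\rho_A\big)\ ,\qquad u,v\in A\ .$$
This is the matrix of right multiplication by $\rho_A/|A|$ on $L^2(\A(A),\tau)$. The trace of right multiplication
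by any $Y\in\A(A)$ is $|A|\,\tau(Y)$. Therefore
$${\rm Tr}(\sigma\ln\sigma)=\tau\left(\rho_A\ln\frac{\rho_A}{|A|}\right)=f(A)-\ell(A)\ ,$$
and so $D(\widehat\rho_{A^\perp})=\ell(V)+f(A)-\ell(A)$. Subtracting the same identity for $A=0$ gives
(\ref{fg}). \lanbox

\section{An inequality for pairs of supermodular functions}\label{round}

No operators appear in this section.

\begin{defi}
A pair $(f,g)$ of functions on the subgroups of $V$ is {\em admissible} if $f$ and $g$ are supermodular,
$f(0)=g(0)=0$, and
\begin{equation}\label{adm}
0\le f(B)-f(A)\le g(B)-g(A)\le\ell(B)-\ell(A)\qquad{\rm whenever}\quad A\subset B\ .
\end{equation}
\end{defi}

The simplest examples are $(\ell_U,\ell_{U'})$ with $U\subset U'$. For our purposes there is no need to consider
any others.

\begin{thm}\label{rounding}
Let $A_1,\dots,A_r$ and $B_1,\dots,B_s$ be subgroups of $V$. Let $a_i,b_k\ge0$, let $\alpha,\beta$ be real, and define
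$$\Phi(f,g)=\sum_{i=1}^ra_if(A_i)+\sum_{k=1}^sb_kg(B_k)+\alpha f(V)+\beta g(V)\ .$$
Then for every admissible pair $(f,g)$,
\begin{equation}\label{roundineq}
\boxed{\ \Phi(f,g)\le\max_{U\subset U'}\Phi(\ell_U,\ell_{U'})\ }
\end{equation}
\end{thm}

For a single function, the argument below is the induction by critical subspaces of \cite{BCCT,Ch,CDKSY}, in the
entropy form of \cite{CC}. The new point is that the induction can be run for two functions together while
keeping the constraint $U\subset U'$. The coupling between $f$ and $g$ enters only in the last step.

\medskip
\pf Fix $(f,g)$. We prove a relative version of the theorem. A {\em box} consists of subgroups $P\subset Q$ and
$P'\subset Q'$ with $P\subset P'$ and $Q\subset Q'$. Its {\em size} is $|Q/P|\,|Q'/P'|$. A {\em form} on the box is an
expression
\begin{multline*}
\Phi(f,g)=\sum_{i=1}^ra_i\big[f(A_i)-f(P)\big]+\sum_{k=1}^sb_k\big[g(B_k)-g(P')\big]\\
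+\alpha\big[f(Q)-f(P)\big]+\beta\big[g(Q')-g(P')\big]
\end{multline*}
with $a_i,b_k\ge0$, $P\subset A_i\subset Q$ and $P'\subset B_k\subset Q'$. A term with $a_i=0$ or $A_i=P$ can be dropped,
and one with $A_i=Q$ can be absorbed into $\alpha$. The same applies to the $B_k$. We always do this before counting
the number $r+s$ of terms.

A {\em pair in the box} is a pair of subgroups $U\subset U'$ with $P\subset U\subset Q$ and $P'\subset U'\subset Q'$. It
is {\em proper} if it is neither $(P,P')$ nor $(Q,Q')$. Write $\Phi[U,U']=\Phi(\ell_U,\ell_{U'})$, and let $M(\Phi)$ be
the maximum of this over the pairs in the box. Note that $\Phi[P,P']=0$. We claim that
\begin{equation}\label{claim}
\Phi(f,g)\le M(\Phi)
\end{equation}
for every form on every box. The theorem is the case $P=P'=0$, $Q=Q'=V$.

Suppose that (\ref{claim}) fails. Choose a box of least size that carries a counterexample, and on it a
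counterexample $\Phi$ with the least number of terms. Put $x=\ln|Q/P|$ and $y=\ln|Q'/P'|$. Then $x+y>0$, since
otherwise $\Phi$ vanishes identically.

\medskip
\noindent{\em Step 1: For no counterexample on this box is the maximum attained at a proper pair.}
Let $\Psi$ be a form on the box with $M(\Psi)=\Psi[U,U']$, where $(U,U')$ is proper. Obtain $\Psi^-$ from $\Psi$ by
replacing $A_i,B_k,Q,Q'$ with $A_i\cap U$, $B_k\cap U'$, $U$, $U'$. Obtain $\Psi^+$ by replacing $A_i,B_k,P,P'$ with
$A_i+U$, $B_k+U'$, $U$, $U'$. Both are forms on smaller boxes. By supermodularity,
$$f(A_i)-f(P)\le\big[f(A_i\cap U)-f(P)\big]+\big[f(A_i+U)-f(U)\big]\ ,$$
and likewise for $g$. The terms with coefficients $\alpha$ and $\beta$ split exactly. Hence
$$\Psi(f,g)\le\Psi^-(f,g)+\Psi^+(f,g)\le M(\Psi^-)+M(\Psi^+)\ .$$
For a pair $(T,T')$ in the lower box, $\Psi^-[T,T']=\Psi[T,T']$. Thus $M(\Psi^-)\le M(\Psi)$. For a pair in the upper
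box we have $T\supset U$, so that $T\cap(A_i+U)=(T\cap A_i)+U$, and
$$\ell\big(T\cap(A_i+U)\big)-\ell(U)=\ell(T\cap A_i)-\ell(U\cap A_i)\ .$$
The same holds for $T'$, $B_k$ and $U'$. Thus $\Psi^+[T,T']=\Psi[T,T']-\Psi[U,U']\le0$. It follows that
$\Psi(f,g)\le M(\Psi)$, and so $\Psi$ is not a counterexample.

\medskip
Step 1 lets us deform a counterexample. Let $M_0(\Psi)=\max\{0,\Psi[Q,Q']\}$. Let $\Phi_t$ be forms on the box that
depend affinely on $t$, for $t$ in an interval containing $0$. Suppose that $\Phi_0$ is a counterexample, and that
$\Phi_t(f,g)>M_0(\Phi_t)$ for all $t$. Then
\begin{equation}\label{persist}
\Phi_t[U,U']<M_0(\Phi_t)\qquad\text{for all $t$ and all proper pairs $(U,U')$}\ .
\end{equation}
Indeed, this holds at $t=0$ by Step 1. At the point nearest to $0$ where it failed, $\Phi_t$ would by continuity be a
counterexample whose maximum is attained at a proper pair. In particular, every $\Phi_t$ is a counterexample.

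\medskip
\noindent{\em Step 2: We may suppose that $\Phi[Q,Q']=0$.}
Let $\Delta$ be the form $[f(Q)-f(P)]+[g(Q')-g(P')]$. By (\ref{adm}),
$$0\le\Delta(f,g)\le x+y=\Delta[Q,Q']\ .$$
Put $\Phi_t=\Phi-t\Delta$, and let $t$ move from $0$ to $t_1=\Phi[Q,Q']/(x+y)$. If $t_1>0$, then
$M_0(\Phi_t)=\Phi_t[Q,Q']$ throughout. If $t_1<0$, then $M_0(\Phi_t)=0$ throughout. In either case
$\Phi_t(f,g)-M_0(\Phi_t)$ does not decrease along the way. We may therefore replace $\Phi$ by $\Phi_{t_1}$, and then
\begin{equation}\label{normal}
\Phi(f,g)>0\ ,\qquad\Phi[Q,Q']=0\ ,\qquad\Phi[U,U']<0\quad\text{for all proper pairs.}
\end{equation}

\noindent{\em Step 3: We have $r=s=0$.}
Suppose that $r>0$, so that $A_1$ lies strictly between $P$ and $Q$. Let $\theta=\ln|A_1/P|/x\in(0,1)$, and let
$$\Psi(f,g)=\big[f(A_1)-f(P)\big]-\theta\big[f(Q)-f(P)\big]\ .$$
Then $\Psi[Q,Q']=0$, while at the proper pair $(A_1,Q')$ we have $\Psi[A_1,Q']=(1-\theta)\theta x>0$. If $\Psi(f,g)\ge0$,
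the family $\Phi+t\Psi$, $t\ge0$, violates (\ref{persist}) for large $t$. If $\Psi(f,g)<0$, the family $\Phi-t\Psi$,
$0\le t\le a_1$, ends at a counterexample with fewer terms. Both are impossible, and so $r=0$. The same argument, with
$g$ and the proper pair $(P,B_1)$, shows that $s=0$.

\medskip
\noindent{\em Step 4: Conclusion.}
We are left with
$$\Phi(f,g)=\alpha\big[f(Q)-f(P)\big]+\beta\big[g(Q')-g(P')\big]\ ,\qquad\alpha x+\beta y=0\ .$$
If $x$ or $y$ were zero, this would vanish. Hence both are positive, and the pair $(P,Q')$ is proper. By
(\ref{normal}), $\beta<0$, and therefore $\alpha>0$. Now $(Q\cap P',P')$ and $(Q,Q+P')$ are pairs in the box, and
$$\Phi[Q\cap P',P']=\alpha\ln|(Q\cap P')/P|\ge0\ ,\qquad
\Phi[Q,Q+P']\ge\alpha x+\beta y=0\ .$$
By (\ref{normal}), neither is proper. Thus $Q\cap P'=P$ and $Q+P'=Q'$. It follows that $x=y$ and $\beta=-\alpha$. Finally,
by (\ref{adm}) and the supermodularity of $g$,
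$$f(Q)-f(P)\le g(Q)-g(P)\le g(Q')-g(P')\ .$$
Hence $\Phi(f,g)\le0$, which contradicts (\ref{normal}). \lanbox

\section{Proof of the entropy inequalities}\label{proofs}

\noindent{\bf Proof of Theorem~\ref{entropy}:} Once (\ref{entineq}) is known, the statements about equality follow from
Lemma~\ref{eight} and Lemma~\ref{sum}(i), by taking tensor powers of the densities found there. To prove (\ref{entineq}),
we may suppose by Section~\ref{reduce} that $V^\perp=0$.

Let $\rho$ be a density in $\A^{\otimes m}$, and let $\widehat\rho$ be a purification as in Lemma~\ref{pure}. For subgroups
$A$ of $V$, define
$$f(A)=\frac1mh_\rho(A^m)=\frac1mD(\rho_A)\ ,\qquad g(A)=\frac1mh_{\widehat\rho}(A^m)\ .$$
The map $A\mapsto A^m$ preserves sums, intersections and $\perp$, and it multiplies $\ell$ by $m$. We apply
Lemmas~\ref{props} and \ref{pure} to the Weyl algebra $\A^{\otimes m}$, and find that $(f,g)$ is an admissible pair on $V$
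that satisfies (\ref{fg}). This is the only place where $m$ appears.

Let $F=\sum_jc_jf(V_j)-c_0f(V)$. Write $2F=F+F$, and use (\ref{fg}) to express the second summand through $g$:
\begin{equation}\label{twice}
2F=\sum_{j=1}^Nc_jf(V_j)-c_0f(V)+\sum_{j=1}^Nc_j\big[g(V_j^\perp)-g(V)+\ell(V_j)\big]-c_0\big[\ell(V)-g(V)\big]\ .
\end{equation}
Apart from an additive constant, the right side is of the type treated in Theorem~\ref{rounding}. It is therefore at most its
value at $(\ell_U,\ell_{U'})$ for some $U\subset U'$. For any subgroup $A$ we have $U'\cap A^\perp=(U'^\perp+A)^\perp$, and so
$$\ell(U'\cap A^\perp)-\ell(U')+\ell(A)=\ell(U'^\perp\cap A)\ .$$
Using this with $A=V_j$ and with $A=V$, we see that the value in question is $\kappa(U)+\kappa(U'^\perp)$. Since $U\subset U'$,
we have $U\perp U'^\perp$. Hence $F\le\kappa_*$. \lanbox

\noindent{\bf Proof of Theorem~\ref{memory}:} For the inequality we may again suppose that $V^\perp=0$. By Lemma~\ref{props}, the
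pair $(h_\rho,h_\rho)$ is admissible. Apply Theorem~\ref{rounding} with $s=0$ and $\beta=0$.

For equality, let $\B$ be the algebra of operators on $L^2(\A,\tau)$, and let $\overline{W(u)}\in\B$ be the complex conjugate of
the matrix of left multiplication by $W(u)$. Then $u\mapsto W(u)\otimes\overline{W(u)}$ is a unitary representation of $V$. For
any subgroup $U$, the density $\rho=\sum_{u\in U}W(u)\otimes\overline{W(u)}$ has $h_\rho=\ell_U$, just as in (\ref{stabent}).
\lanbox

\section{Three applications}\label{appl}

In this section $\A=\mat_d$ and $V^\perp=0$.

\subsection{Subadditivity for tensor factors that do not commute}

If $V_j\cap V_j^\perp=0$, then $\A(V_j)$ is a full matrix algebra $\mat_{d_j}$ with $d_j^2=|V_j|$. It is thus a factor in some tensor
product decomposition of $\C^d$, and different $j$ may refer to different decompositions. For a state of $m$ copies, let $S$ be the
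von Neumann entropy, and let $S_j$ be the von Neumann entropy of its restriction to $\A(V_j)^{\otimes m}$.

\begin{cor}\label{shearer}
Let $c_j\ge0$. The inequality $S\le\sum_jc_jS_j$ holds for all states of any number of copies if and only if
$$\frac{|V|}{|U_1|\,|U_2|}\le\prod_{j=1}^N\left(\frac{|V_j|}{|U_1\cap V_j|\,|U_2\cap V_j|}\right)^{c_j}
\qquad\text{whenever}\quad U_1\perp U_2\ .$$
If the data split, the same condition is necessary and sufficient for one copy.
\end{cor}

\pf We have $S=m\ln d-D(\rho)$ and $S_j=m\ln d_j-D(\rho_{V_j})$. By Theorem~\ref{entropy} with $c_0=1$, the supremum of
$(S-\sum_jc_jS_j)/m$ is $\ln d-\sum_jc_j\ln d_j+\kappa_*$. The stated condition says that this is not positive. \lanbox

When all the $\A(V_j)$ are products of factors of one fixed decomposition, Lemma~\ref{sum}(ii) reduces the problem to a single factor.
The condition is then that the weights $c_j$ covering each non-trivial factor add up to at least $1$. This gives the finite dimensional
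case of \cite[Theorem 3.1]{CL}.

\begin{exam}
Let $q$ be prime, and let $V=\F_q^2\oplus\F_q^2$ be the phase space of two systems of dimension $q$, with positions and momenta paired by
the dot product. Let $\Lambda_1,\dots,\Lambda_N$ be distinct lines in $\F_q^2$, none perpendicular to itself, and let
$V_j=\Lambda_j\oplus\Lambda_j$. The $\A(V_j)$ are the outputs of discrete beam splitters. These data split, and running through the subspaces
of $\F_q^2$ gives, for $c_0=1$,
$$\kappa_*=\max\Big\{0,\ \max_jc_j-1,\ \sum_jc_j-2\Big\}\ln q\ .$$
Thus $S\le\sum_jc_jS_j$ holds exactly when $\sum_kc_k\ge2$ and $\sum_{k\ne j}c_k\ge1$ for each $j$. For $N=3$ and $c_j=1/p_j\le1$, this is
the condition $1/p_1+1/p_2+1/p_3\ge2$ of the discrete Young inequality.
\end{exam}

\subsection{Uncertainty relations for any number of bases}

If $V_j=V_j^\perp$, then $\A(V_j)$ is the algebra of operators that are diagonal in a stabilizer basis. Let $\mathcal H_j$ be the Shannon
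entropy of the outcomes when each of $m$ copies is measured in this basis. For two bases the optimal linear uncertainty relations are additive
over copies, but for three they are not \cite{Sch}. For stabilizer bases, the optimal bound per copy is as follows. The bases need not be
mutually unbiased.

\begin{cor}\label{uncertainty}
For all $c_j\ge0$ and all states of $m$ copies,
$$\sum_{j=1}^Nc_j\mathcal H_j\ge\frac m2\min_U\sum_{j=1}^Nc_j\ln\frac{|V|}{|U\cap V_j|\,|U^\perp\cap V_j|}\ .$$
Equality is attained when $m$ is a multiple of $8$, and for qubits when $m$ is even.
\end{cor}

\pf We have $\mathcal H_j=\frac m2\ln|V|-D(\rho_{V_j})$. Apply Theorem~\ref{entropy} with $c_0=0$. In that case $\kappa$ is increasing, so that
we may take $U_2=U_1^\perp$ in (\ref{kappa}). \lanbox

\subsection{The capacity of compound stabilizer channels}

Let $V_1,\dots,V_N$ be arbitrary subgroups, and regard each $E_{V_j}$ as a channel. Suppose that a message is sent through $E_{V_j}^{\otimes m}$,
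where the sender does not know $j$. The coding theorem for compound channels \cite{DD,BB} states that the classical capacity, in nats, is
\begin{equation}\label{compound}
\lim_{m\to\infty}\frac1m\ \sup_{\{q_x,\rho^x\}}\ \min_j\chi_j\ ,\qquad
\chi_j=\sum_xq_xD(\rho^x_{V_j})-D\Big(\sum_xq_x\rho^x_{V_j}\Big)\ ,
\end{equation}
where the supremum is over finite ensembles of densities in $\A^{\otimes m}$. We can remove the limit.

\begin{cor}\label{capacity}
The capacity (\ref{compound}) equals
$$\min_c\ \max_U\ \frac12\sum_{j=1}^Nc_j\ln\big(|U\cap V_j|\,|U^\perp\cap V_j|\big)\ ,$$
where $c$ ranges over the probability vectors. It is achieved by ensembles of stabilizer densities on blocks of eight copies.
\end{cor}

\pf Call the displayed number $R$. Since $D\ge0$, for every probability vector $c$ we have
$\min_j\chi_j\le\sum_xq_x\sum_jc_jD(\rho^x_{V_j})$. Theorem~\ref{entropy} with $c_0=0$ then shows that the capacity is at most $R$.

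By the minimax theorem, there is a probability distribution on the subgroups $U$ under which the mean of
$\frac12\ln(|U\cap V_j|\,|U^\perp\cap V_j|)$ is at least $R$ for every $j$. Choose $U$ with this distribution. Take the density that
Lemma~\ref{eight} provides for the pair $(U,U^\perp)$, and conjugate it by $W(v)$ with $v$ uniformly distributed in $V^8$. The conjugation does
not change any $D(\rho_{V_j})$, and by (\ref{twirl}) the average density is $I$. Hence $\chi_j\ge8R$ for every $j$. Tensor powers of this ensemble
complete the proof. \lanbox

For the three channels of Example~\ref{qubit}, the capacity is $\frac12\ln2$. If only product densities are allowed, the rate is at most
$\frac13\ln2$, because $\sum_jD(\rho_{V_j})\le D(\rho)\le\ln2$ on a single qubit.

\end{document}
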